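\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}

\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\Ker}{\mathop{\rm Ker}}
\def\proof{\noindent\textbf{Proof. }}
\def\rmks{\noindent\textbf{Remarks. }}
\def\ep{$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\noindent{\Large\textbf{Two opposite rings of point vortices on the sphere:
a short stability analysis}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We consider two rings of $N$ point vortices of strengths $+1$ and $-1$ on opposite latitudes, with or without polar vortices.
One Fourier computation in Mercator coordinates proves the block diagonalization theorem of Laurent-Polz and gives every block in closed form.
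His three instability theorems for large $N$ then follow from elementary inequalities.
We also recover the whole classification without polar vortices, and the ranges of nonlinear stability with them.
Two of his linear stability statements with polar vortices are corrected.

\medskip

\noindent AMS classification scheme number: 70H14, 70H33, 76B47

\section{Introduction}

The stability of a double row of opposite vortices is a classical question.
It goes back to von K\'arm\'an for straight rows (see \cite[\S156]{La32}) and to Havelock \cite{Hv31} for concentric rings in the plane.
On the sphere, the rows become two regular $N$-gons on opposite latitudes, which are either aligned, $D_{Nh}(2R)$, or staggered, $D_{Nd}(R,R')$.
Adding two opposite polar vortices gives the families $D_{Nh}(2R,2p)$ and $D_{Nd}(R,R',2p)$.
More general streets are constructed in \cite{CKN09}.

Laurent-Polz \cite{LP02} studied these four families by the energy momentum method.
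His central result, Theorem 4.5, block diagonalizes the Hessian and the linearized system on the symplectic slice.
He deduces that $D_{Nd}(R,R')$, $D_{Nh}(2R)$ and $D_{Nh}(2R,2p)$ are unstable at all latitudes when $N\geq4$, $N\geq7$ and $N\geq9$ respectively, and he finds ranges of Lyapunov stability for smaller $N$.
The argument sorts the irreducible representations of the isotropy groups case by case, and then tabulates the second derivatives in spherical coordinates.
This leaves trigonometric sums, whose signs are asserted for general $N$ and found by computer for small $N$.
The method was extended in \cite{LMR11}, where two rings are treated numerically.
For identical vortices it was extended in \cite{CGGL}, with complex Hermitian blocks and computer-assisted proofs.

We follow an older route.
The total vorticity is zero, so in Mercator coordinates the Hamiltonian is that of a flat cylinder plus a one-body term.
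This is an instance of the rule for conformal changes of metric \cite{Ha80,BK08}.
The Fourier modes, their two parities and the summation of the series are those of \cite{La32,Hv31}.
The closest precedent is Hally \cite{Ha80}, who studied the linear problem for streets on surfaces of revolution and found that a stable street on the sphere has at most six vortices per ring.
We have not compared his formulae with ours, and we claim no novelty for the dispersion relation without poles.
What we add is a derivation of the theorems of \cite{LP02}, with the poles and the nonlinear statements, from a single quadratic form.

Section 2 sets up the coordinates.
In Section 3 we compute this form and obtain Theorem 4.5 of \cite{LP02} in full.
The three instability theorems come next, and need no numerical work.
The stability ranges require only the values of explicit functions at finitely many points, which we list.
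The windows of merely linear stability tabulated in \cite{LP02} for $D_{Nd}(R,R',2p)$, and for $D_{Nh}(2R,2p)$ with $N\leq5$, are not recomputed here.
For $N\geq3$ they are decided by the explicit criterion (\ref{crit}), and we show that two statements in that part of \cite{LP02} do not hold.

\section{The vortex system in Mercator coordinates}

\subsection{The Hamiltonian}

For vortices $x_j\in S^2$ of strength $\lambda_j$, co-latitude $\theta_j$ and longitude $\phi_j$, the Hamiltonian, the symplectic form and the centre of vorticity are
$$
H=\sum_{j<k}\lambda_j\lambda_k\ln\|x_j-x_k\|^2,\quad
\omega=\sum_j\lambda_j\sin\theta_j\,d\theta_j\wedge d\phi_j,\quad
\Phi=\sum_j\lambda_jx_j .
$$
The North and South polar vortices have strengths $\lambda$ and $-\lambda$.
We write $\lambda=0$ when they are absent.

For a ring vortex put $\cos\theta_j=\tanh t_j$ and $\zeta_j=t_j-i\phi_j$.
For the polar vortices use the stereographic coordinates $w_n=e^{-t+i\phi}$ and $w_s=e^{t+i\phi}$.
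Then
$$
\|x_j-x_k\|^2=2\,\frac{\cosh(t_j-t_k)-\cos(\phi_j-\phi_k)}{\cosh t_j\,\cosh t_k},
$$
$$
\|x_j-x_n\|^2=\frac{2e^{-t_j}|1-w_ne^{\zeta_j}|^2}{(1+|w_n|^2)\cosh t_j},\qquad
\|x_n-x_s\|^2=\frac{4|1-w_n\bar w_s|^2}{(1+|w_n|^2)(1+|w_s|^2)},
$$
and $\|x_j-x_s\|^2$ is obtained by reflection in the equator.
The strengths add up to zero, so the factor $\cosh t_j$ enters $H$ with weight $-\lambda_j\sum_{k\neq j}\lambda_k=\lambda_j^2$, and likewise at the poles.
Let $G(t,\phi)=\ln(\cosh t-\cos\phi)$.
Up to a constant, and with $j,k$ running over the ring vortices,
\begin{equation}\label{ham}
\begin{split}
H={}&\sum_{j<k}\lambda_j\lambda_k\,G(t_j-t_k,\phi_j-\phi_k)+\sum_j(\ln\cosh t_j-2\lambda\lambda_jt_j)\\
&+\lambda\sum_j\lambda_j\ln\frac{|1-w_ne^{\zeta_j}|^2}{|1-w_se^{-\bar\zeta_j}|^2}
+\lambda^2\ln\frac{(1+|w_n|^2)(1+|w_s|^2)}{|1-w_n\bar w_s|^2}.
\end{split}
\end{equation}

\subsection{Relative equilibria}

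Let $N\geq2$.
In the configuration $x_e$, the $(+)$ring lies at $t=t_0$ (co-latitude $\theta_0$) with longitudes $2\pi j/N$.
The $(-)$ring lies at $t=-t_0$ with longitudes $2\pi j/N+\varphi_0$, and $w_n=w_s=0$.
Set $(\varphi_0,\epsilon)=(0,1)$ for aligned rings and $(\pi/N,-1)$ for staggered rings.
For $0\leq q\leq N$ define
$$
u=\cos\theta_0,\quad r=e^{-2t_0}=\frac{1-u}{1+u},\quad
T=\frac{1+\epsilon r^N}{1-\epsilon r^N},\quad
F_q=Nr\frac{d}{dr}\,\frac{r^q}{1-\epsilon r^N}.
$$
For $t>0$ we have $G_t=1+2\sum_{l\geq1}e^{-lt}\cos l\phi$.
Let $\psi$ run over the $N$ differences of longitude between one $(+)$vortex and the $(-)$ring.
The sum $\sum_\psi\cos l\psi$ is $N\epsilon^{l/N}$ if $N$ divides $l$, and zero otherwise.
Hence, with derivatives taken at $(2t_0,\psi)$,
\begin{equation}\label{sums}
\begin{gathered}
\sum_\psi G_t=NT,\qquad
-\sum_\psi G_{tt}\cos q\psi=F_q+\epsilon F_{N-q}=:P_q,\\
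-\sum_\psi G_{t\phi}\sin q\psi=F_q-\epsilon F_{N-q}.
\end{gathered}
\end{equation}
These identities are rational in $r$, so the restriction $t_0>0$ can be dropped.
Note that $P_0=2F_0=\frac12N^2(T^2-1)$.

Let $H_\xi=H+\xi\Phi_z$.
At $x_e$, its derivatives in $\phi_j$, $w_n$ and $w_s$ vanish by symmetry, and its derivative in $t_j$ is $\lambda_j(-NT+u-2\lambda+\xi(1-u^2))$.
So $x_e$ is a relative equilibrium, with angular velocity $\xi$ given by
$$
\Omega:=\xi(1-u^2)=NT-u+2\lambda .
$$
The one-body term $\ln\cosh t+\xi\tanh t$ then has, at $t_0$, the second derivative
$$
\kappa=1+u^2-2u(NT+2\lambda).
$$

\section{Stability of the relative equilibria}

Let $\mu=\Phi(x_e)$ and let $SO(3)_\mu$ be its stabilizer.
The symplectic slice $\G$ is the orthogonal complement of $T_{x_e}(SO(3)_\mu\cdot x_e)$ in $\Ker D\Phi(x_e)$.
The group $SO(3)$ is compact and acts freely, so Patrick's theorem \cite{Pa92} applies:
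\emph{definiteness of $d^2H_\xi(x_e)$ on $\G$ implies Lyapunov stability of $x_e$ modulo $SO(3)_\mu$.}
This is the only result we quote.
Let $L$ be the linearized system on $\G$.
We call $x_e$ \emph{linearly stable} if the spectrum of $L$ is purely imaginary, and \emph{linearly unstable} otherwise.

\subsection{Expression of the Hessian}

For $-N/2<q\leq N/2$ and $\sigma=\pm1$, the \emph{mode} $E_{q,\sigma}$ consists of the complex tangent vectors which displace the ring vortex of longitude $\phi$ by
$$
(\delta t,\delta\phi)=e^{iq\phi}(X,-iY)\ \mbox{ on the $(+)$ring},\qquad
\sigma e^{iq\phi}(-X,-iY)\ \mbox{ on the $(-)$ring}.
$$
When there are polar vortices we assume $N\geq3$.
The modes $q=\pm1$ then have a third coordinate $Z$, which gives the Cartesian displacements
$$
(\delta x_n,\delta y_n)=\sigma(\delta x_s,\delta y_s)=Z\sin\theta_0\,(1,\pm i).
$$
By discrete Fourier inversion, the complexified tangent space is the direct sum of the modes.
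Complex conjugation permutes them, so it is enough to consider $q\geq0$.
We identify a real quadratic form with its symmetric matrix and with its Hermitian extension: $X^2$ stands for $|X|^2$, $XY$ for $\re\bar XY$, and so on.

\begin{prop}\label{hess}
The modes are pairwise orthogonal for the sesquilinear extensions of $d^2H_\xi(x_e)$ and $\omega$.
For $e\in E_{q,\sigma}$ with $q\geq0$,
$$
d^2H_\xi(\bar e,e)=2N\,M_{q,\sigma},\qquad \omega(\bar e,e)=2Ni(1-u^2)\,J,
$$
where $J=2XY$ and, with $A_q=q(N-q)+P_0$,
\begin{equation}\label{form}
M_{q,\sigma}=A_q(X^2-Y^2)+\kappa X^2+\sigma F_q(X+Y)^2+\sigma\epsilon F_{N-q}(X-Y)^2 .
\end{equation}
If $q=1$ and $\lambda\neq0$, one adds $\frac{2\lambda}NZ^2$ to $J$, and one adds to $M_{1,\sigma}$ the terms
\begin{equation}\label{polar}
\begin{split}
&-2\lambda Z\,[(1+u)(X-Y)+\sigma(1-u)(X+Y)]\\
&+\frac\lambda N\,[(1+\sigma)\lambda(1-u^2)-2\Omega]\,Z^2 .
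\end{split}
\end{equation}
\end{prop}
\proof
Consider the rotation by $2\pi/N$, and the equatorial reflection followed by the rotation by $\varphi_0$.
After relabelling the vortices, both fix $x_e$ and preserve $H_\xi$, $\omega$ and the metric.
They act on $E_{q,\sigma}$ by the unit scalars $e^{-2\pi iq/N}$ and $\sigma e^{-iq\varphi_0}$.
These scalars determine $(q,\sigma)$, which proves orthogonality.
The value of $\omega$ follows from its expressions $-\lambda_j(1-u^2)\,dt_j\wedge d\phi_j$ at a ring vortex and $\lambda\,dx\wedge dy$ at either pole.

We now go through (\ref{ham}).
The one-body terms of the rings give $2N\kappa X^2$.

For two vortices of the same ring at angle $\chi$, we have $G_{tt}=-G_{\phi\phi}=1/(1-\cos\chi)$ and $G_{t\phi}=0$.
These pairs give $2N(X^2-Y^2)$ times
$$
\sum_{\chi\neq0}\frac{1-\cos q\chi}{1-\cos\chi}=\sum_{\chi\neq0}\Bigl|\sum_{l=0}^{q-1}e^{il\chi}\Bigr|^2=Nq-q^2 .
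$$

For vortices of different rings at angle $\psi$, the relative displacement is $(X(e^{iq\psi}+\sigma),-iY(e^{iq\psi}-\sigma))$ up to a unit factor.
Since $G$ is harmonic, these pairs give
$$
-2N\sum_\psi\Bigl(G_{tt}\,[X^2-Y^2+\sigma(X^2+Y^2)\cos q\psi]+2\sigma G_{t\phi}\,XY\sin q\psi\Bigr),
$$
and (\ref{sums}) yields (\ref{form}).

The remaining quadratic terms in the Taylor expansion of $H_\xi$ are
\begin{equation}\label{taylor}
(\lambda^2-2\lambda\xi)|w_n|^2+\lambda^2\re w_n\bar w_s
-\lambda\sum_j\lambda_j\re\bigl(2w_ne^{\zeta_j}\delta\zeta_j+w_n^2e^{2\zeta_j}\bigr)
\end{equation}
and their mirror image, which takes the same value on a mode.
The coefficient of $w_n^2$ vanishes because $N\geq3$.
To first order $w_n=\frac12(\delta x_n+i\delta y_n)$, and $e^{\pm t_0}\sin\theta_0=1\pm u$.
So on $E_{1,\sigma}$ the real forms $|w_n|^2$ and $\sigma\re w_n\bar w_s$ both extend to $\frac12(1-u^2)Z^2$.
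The form $\re(2w_ne^{\zeta_j}\delta\zeta_j)$ extends to $(1+u)Z(X-Y)$ on the $(+)$ring and to $-\sigma(1-u)Z(X+Y)$ on the $(-)$ring.
The Hessian receives four times (\ref{taylor}), which is $2N$ times (\ref{polar}).
\ep

\subsection{Decomposition of the symplectic slice}

We use the vectors of \cite{LP02}.
The vector $\alpha_{q,\theta}$ (resp.\ $\beta_{q,\theta}$) changes the co-latitude of each ring vortex by $\cos q\phi$ (resp.\ $\sin q\phi$), and $\alpha_{q,\phi}$, $\beta_{q,\phi}$ do the same to the longitude.
The vectors $\delta x_p$, $\delta y_p$ move both polar vortices by a unit along the $x$ or $y$ axis.
A prime reverses the displacement of the $(-)$ring or of the South polar vortex.

\begin{theo}[{\cite[Theorem 4.5]{LP02}}]\label{main}
Let $N\geq3$ and $\mu\neq0$.
Then $\G$ is the direct sum of the following spaces, where the vectors in square brackets occur only with polar vortices:
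$$
\begin{array}{ll}
\star\ \la\alpha_{0,\theta}\ra\oplus\la\alpha'_{0,\phi}\ra\\[3pt]
\star\ \la\alpha'_{1,\theta},\beta_{1,\phi},[\delta x_p]\ra\oplus\la\beta'_{1,\theta},\alpha_{1,\phi},[\delta y_p]\ra\\[3pt]
\multicolumn{2}{l}{\star\ \la\sin\theta_0\,\alpha_{1,\theta}+u\beta'_{1,\phi},\,[\alpha_{1,\theta}-\frac{Nu}{2\lambda}\delta x'_p]\ra}\\[2pt]
\multicolumn{2}{l}{\qquad\oplus\,\la\sin\theta_0\,\beta_{1,\theta}-u\alpha'_{1,\phi},\,[\beta_{1,\theta}-\frac{Nu}{2\lambda}\delta y'_p]\ra}\\[3pt]
\star\ \la\alpha'_{q,\theta},\beta_{q,\phi}\ra\oplus\la\beta'_{q,\theta},\alpha_{q,\phi}\ra & 2\leq q<N/2\\[3pt]
\star\ \la\alpha_{q,\theta},\beta'_{q,\phi}\ra\oplus\la\beta_{q,\theta},\alpha'_{q,\phi}\ra & 2\leq q<N/2\\[3pt]
\star\ \la\alpha'_{q,\theta},\beta_{q,\phi}\ra\oplus\la\beta'_{q,\theta},\alpha_{q,\phi}\ra & q=N/2,\mbox{ staggered rings}\\[3pt]
\star\ \la\alpha_{q,\theta},\alpha'_{q,\theta}\ra\oplus\la\alpha_{q,\phi},\alpha'_{q,\phi}\ra & q=N/2,\mbox{ aligned rings.}
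\end{array}
$$
The Hessian has one diagonal block for each span $\la\ \ra$, and $L$ has one for each starred item.

Thus, without polar vortices, the blocks of the Hessian have size $2$ except for four of size $1$, and those of $L$ have size $4$ except for two of size $2$.
With polar vortices the exceptional sizes are $1,1,3,3$ for the Hessian and $2,6$ for $L$.
\end{theo}

Two details in the third item differ from \cite{LP02}.
The sign of $\alpha'_{1,\phi}$ is misprinted there.
Also, for $u=0$ the bracketed vectors repeat the preceding ones, and must be read as $\beta'_{1,\phi}+\frac N{2\lambda}\delta x_p'$ and $\alpha'_{1,\phi}-\frac N{2\lambda}\delta y_p'$.

\medskip
\proof
The functional $D\Phi_z=(1-u^2)\sum\lambda_j\delta t_j$ is a multiple of the coordinate $X$ of $E_{0,+}$, and the $Y$ axis of this mode is the rotation about $(Oz)$.
The functional $D(\Phi_x-i\Phi_y)$ vanishes on every mode except $E_{1,-}$, where it equals $2\sin\theta_0\,(2\lambda Z-N(uX+Y))$.
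Hence the complexified slice is obtained by deleting $E_{0,+}$ and imposing
\begin{equation}\label{cons}
2\lambda Z=N(uX+Y)
\end{equation}
on $E_{1,-}$, together with the conjugate condition on $\overline{E_{1,-}}$.
The starred items are the real parts of the spaces $E+\bar E$ that remain.
They are orthogonal for both the Hessian and $\omega$, so $L$ preserves them.

Suppose that $\bar E\neq E$, and that $e\in E$ has coordinates $V_1+iV_2$ with $V_1,V_2$ real.
By Proposition \ref{hess}, the Hessian takes the value $N(M(V_1)+M(V_2))$ on $\re e$.
Since $\delta\theta=-\sin\theta_0\,\delta t$, the subspaces $V_2=0$ and $V_1=0$ are the two spans listed.
The case $\bar E=E$ occurs for $q=0$, and for $q=N/2$ with aligned rings.
There $F_q=\epsilon F_{N-q}$, so (\ref{form}) is diagonal.
\ep

If $\mu=0$, the two horizontal rotations must also be removed, which affects only $E_{1,-}$ and its conjugate.
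In every case, the linearized flow acts by rotations about $(Oz)$ on the values of $D\Phi$ and on the infinitesimal rotations.
Passing to $\G$ therefore discards only eigenvalues $0$ and $\pm i\xi$.
On a mode, the linearized system is a real multiple of $iJ^{-1}M_{q,\sigma}$.
Consequently
\begin{equation}\label{crit}
\mbox{$x_e$ is linearly stable}\iff
\mbox{every $\det(M_{q,\sigma}-\nu J)$ has only real roots $\nu$.}
\end{equation}
Write the right side of (\ref{form}) as $aX^2+2cXY+bY^2$, so that
$$
a=A_q+\kappa+\sigma P_q,\qquad b=-A_q+\sigma P_q,\qquad c=\sigma(F_q-\epsilon F_{N-q}).
$$
A mode without polar coordinate has $\nu=c\pm\sqrt{ab}$, and \emph{it is unstable exactly when $ab<0$}.
We also record that
\begin{equation}\label{zero}
M_{0,-}=\kappa X^2-2P_0Y^2 .
\end{equation}

\subsection{Stability results}

A half-turn exchanges $(\theta_0,\lambda)$ and $(\pi-\theta_0,-\lambda)$, so we take $\theta_0\leq\pi/2$.
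The range $\theta_0>\pi/2$ of \cite{LP02} then corresponds to $\lambda=-1$.
We write $m=\lfloor N/2\rfloor$ and $v=u^2$.
We begin with staggered rings (Theorem 4.6 of \cite{LP02}).

\begin{theo}\label{stag}
\

\noindent$\bullet$ If $N\geq4$, then $D_{Nd}(R,R')$ is linearly unstable for every $\theta_0\in\,]0,\pi/2]$.

\noindent$\bullet$ $D_{3d}(R,R')$ is linearly stable exactly for $\theta_0\in[1.3023\ldots,1.3149\ldots]$, and the Hessian is not definite there.

\noindent$\bullet$ $D_{2d}(R,R')$ is Lyapunov stable for $\theta_0>\arccos(\sqrt2-1)=1.143\ldots$ and linearly unstable below this value.

\noindent$\bullet$ In particular, the equatorial ring $\theta_0=\pi/2$ is Lyapunov stable for $N=2$ and linearly unstable for $N\geq3$.
\end{theo}
\proof
Let $s=1/\cosh Nt_0$.
Here $T=\tanh Nt_0$ and $P_0=-N^2s^2/2$.
By (\ref{zero}), $x_e$ is unstable if $\kappa<0$, and $M_{0,-}$ is positive definite if $\kappa>0$.
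Assume from now on that $\kappa\geq0$.

Let $N\geq4$.
It suffices to prove $A_m+\kappa+|P_m|<0$, since then $a<0<b$ for $q=m$.
By concavity $N\tanh2t_0\geq4\tanh(Nt_0/2)$.
Since $\tanh(Nt_0/2)\tanh Nt_0=1-s$, we get
$$
0\leq\kappa=(1+v)(1-N\tanh2t_0\,\tanh Nt_0)\leq(1+v)(4s-3).
$$
So $s=\frac34+\eta$ with $\eta\geq0$.
It follows that $v\leq T^2\leq\frac7{16}$ and $\kappa\leq6\eta$.
If $N$ is even, then $P_m=0$ and
$$
4(A_m+\kappa)=N^2(1-2s^2)+4\kappa\leq-\tfrac18N^2-(3N^2-24)\eta<0 .
$$
If $N$ is odd, then $4A_m=N^2(1-2s^2)-1$ and
\begin{equation}\label{Pm}
P_m=-\frac N2\,\frac d{dt_0}\frac{\sinh t_0}{\cosh Nt_0}=-\frac N2\,s\cosh t_0\,(1-NuT).
\end{equation}
Now $2(1-NuT)=1-v+\kappa$, and both $(1-v)\cosh t_0$ and $s\cosh t_0$ are at most $1$.
Thus $4|P_m|\leq N(s+\kappa)$, and since $N\geq5$,
$$
4(A_m+\kappa+|P_m|)\leq-\tfrac18(N-2)(N-4)-(3N^2-7N-24)\eta<0 .
$$

Let $N=3$.
The mode $E_{1,-}$ contributes at most the line $Y=-uX$ to the slice, and so its root $\nu$ is real.
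We have $\kappa=(1-14v-3v^2)/(1+3v)$, and on $E_{1,+}$
$$
a=\frac{-3+25v-45v^2-9v^3}{(1+3v)^2},\qquad b=\frac{1-15v-9v^2-9v^3}{(1+3v)^2}.
$$
The condition $\kappa\geq0$ means $v\leq0.0703\ldots$, and it implies $a<0$.
Linear stability is then equivalent to $b\leq0$, that is, to $v\geq0.0640\ldots$.
The Hessian is indefinite because $a<0<-2P_0$.

Let $N=2$.
Then $\kappa=(1-6v+v^2)/(1+v)$, which is positive exactly for $u<\sqrt2-1$.
If $u=0$, the slice has dimension $2$ and reduces to $E_{0,-}$.
If $u>0$, it also contains the line $Y=-uX$ of $E_{1,-}$ and its conjugate.
On this mode $b=\kappa/(1+v)$, $a=vb$ and $c=-2F_1\leq0$.
Hence $a-2uc+vb>0$ when $\kappa>0$, and the Hessian is positive definite.
\ep

For aligned rings, the $F_q$ are power series in $r$ with nonnegative coefficients.
This has the following consequences, where $a_q,b_q,c_q$ denote the coefficients for $\sigma=+1$.

\begin{prop}\label{mono}
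Let the rings be aligned, $N+2\lambda\geq1$ and $1\leq q\leq m$.

\noindent{\rm(i)} $b_q<0$.

\noindent{\rm(ii)} $\kappa+P_0$ and all the $F_l$ are decreasing convex functions of $u$.
As $\theta_0$ runs over $]0,\pi/2[$, $a_q$ increases strictly from $q(N-q)-2N+2-4\lambda$ to $+\infty$.

\noindent{\rm(iii)} For $r<1/4$, $b_q$ and $c_q$ are nondecreasing in $\theta_0$, and $c_q>0$ unless $q=N/2$.

\noindent{\rm(iv)} $M_{q,-}\leq M_{q,+}$, polar terms included.

\noindent{\rm(v)} If $\lambda\geq0$, then $M_{0,-}$ is negative definite.
\end{prop}
\proof
(i) By (\ref{sums}), $b_q=\sum_\psi(1-\cos q\psi)G_{tt}-q(N-q)$.
With $C=\cosh2t_0$ and $\psi\neq0$,
$$
G_{tt}=\frac{1-C\cos\psi}{(C-\cos\psi)^2}\leq\frac1{C-\cos\psi}<\frac1{1-\cos\psi},
$$
so the sum is less than $q(N-q)$.

(ii) The function $r$ is positive, decreasing and convex in $u$, and these properties pass to products.
The claim now follows from
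$$
\kappa+P_0=1+u^2-2(N+2\lambda)u+2N\sum_{k\geq1}(kN-2u)\,r^{kN}.
$$

(iii) We have $dF_l/dr=N\sum_{k\geq0}(l+kN)^2r^{l+kN-1}$, which decreases strictly with $l\geq1$ when $r<1/4$.
Apply this to $c_q=F_q-F_{N-q}$ and $b_q=F_q+F_{N-q}-2F_N-q(N-q)$.

(iv) This is clear for (\ref{form}).
With the polar terms, $F_1\geq Nr$ gives
$$
\tfrac12(M_{1,+}-M_{1,-})\geq Nr\,\bigl(X+Y-\lambda(1+u)Z/N\bigr)^2 .
$$

(v) Here $P_0>0$ and $NuT=N\tanh t_0/\tanh Nt_0\geq1$, so $\kappa<0$.
\ep

The next two theorems correspond to Theorems 4.8 and 4.9 of \cite{LP02}.

\begin{theo}\label{unst}
Aligned rings are linearly unstable for every $\theta_0$ in each of the following cases:
$\lambda=0$ and $N\geq7$; $\lambda=1$ and $N\geq9$; $\lambda=-1$ and $N\geq4$.
\end{theo}
\proof
In these cases $m\geq2$, $b_m<0$ and $a_m>\lfloor(N-4)^2/4\rfloor-2-4\lambda\geq0$.
\ep

\begin{theo}\label{stab}
Let the rings be aligned.

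\noindent$\bullet$ For each $(\lambda,N)$ in the table there are $\theta_1\leq\theta_2$, equal exactly when $N$ is even, such that $x_e$ is Lyapunov stable on $]0,\theta_1[$, linearly stable with indefinite Hessian on $]\theta_1,\theta_2[$, and linearly unstable on $]\theta_2,\pi/2[$.
Both numbers lie in $]\theta_*,\theta_*+0.01[$, except that $\theta_2\in\,]0.78,0.79[$ for $N=3$.
$$
\begin{array}{c|ccccc|ccc}
\lambda&0&0&0&0&0&1&1&1\\
N&2&3&4&5&6&6&7&8\\ \hline
\theta_*&0.66&0.77&0.73&0.67&0.44&0.83&0.71&0.47
\end{array}
$$
$\bullet$ For $\lambda=1$, $x_e$ is Lyapunov stable on $]0,0.83]$ if $N=3$, and on $]0,0.91]$ if $N=4,5$.
\end{theo}
\proof
By Proposition \ref{mono}(iv) and (v), Lyapunov stability holds as soon as $M_{1,+},\dots,M_{m,+}$ are negative definite.

\emph{The mode $q=m$.}
Let $\theta_2$ be the unique zero of $a_m$.
Beyond it $a_mb_m<0$, so $x_e$ is unstable.
In the order of the table, and after rounding, $10^3a_m$ takes the values
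$$
\begin{array}{l|rrrrr|rrr}
\mbox{at }\theta_*&-22&-85&-55&-49&-34&-76&-11&-36\\
\mbox{at }\theta_*+0.01&13&-24&11&16&11&55&104&48
\end{array}
$$
and the value $39$ at $0.79$ for $N=3$.
This locates $\theta_2$.
It also shows that on $]0,\theta_2]$ we have $r<1/6$ if $\lambda=0$ and $N\geq4$, and $r<1/5$ in all cases.

By (i)--(iii), $a_mb_m-c_m^2$ decreases strictly on $]0,\theta_2]$, from a positive value to $-c_m^2$.
Let $\theta_1$ be its zero, so that $M_{m,+}$ is negative definite exactly on $]0,\theta_1[$.
For $N=3,5,7$ this determinant is about $0.006$, $0.27$, $0.13$ at $\theta_*$, and for $N=3$ it is about $-0.085$ at $0.78$.
This locates $\theta_1$.
On $]\theta_1,\theta_2[$ both modes $E_{m,\pm}$ have $a,b<0$, so they are linearly stable.

For $\lambda=1$ and $N=4,5$, at $\theta_0=0.91$ we have $r<1/4$, and $(a_m,b_m,c_m)$ is about $(-0.99,-3.18,0)$ and $(-0.41,-5.26,0.37)$ respectively.
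By the same monotonicity, $M_{m,+}$ is negative definite on $]0,0.91]$.

It remains to show that the other forms are negative definite on $]0,\theta_2]$ in the first item, and on the stated ranges in the second.

\emph{Modes $q<m$ without polar coordinate.}
Put $B=q(N-q)$ and $\Delta=m(N-m)-B$.
From $a_m\leq0$ we get $a_q\leq P_q-\Delta$.
Moreover $b_q\leq P_q-B$ and $|c_q|\leq P_q$.
It therefore suffices that $P_q<B\Delta/(B+\Delta)$.
For $q=1$, $\lambda=0$ and $N=4,5,6$, this bound is $\frac34,\frac43,\frac{20}9$, while $P_1\leq N\sum_{l\neq2}l\,6^{-l}<0.185N$.
For $q\geq2$ and $N=6,7,8$, it is at least $\frac89,\frac53,\frac{15}{16}$, while $P_q\leq N\sum_{l\geq2}l\,5^{-l}=9N/80$.

\emph{The mode $q=1$ with $\lambda=1$.}
The terms (\ref{polar}) are $-4Z(X-uY)-\frac2NDZ^2$, where $D=NT+1-u+u^2>N+\frac34$.
Maximizing over $Z$, we see that it suffices to prove negative definiteness of
$$
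\widetilde M=a_1X^2+2c_1XY+(b_1+P_0)Y^2+\frac{8N}{4N+3}(X-uY)^2 .
$$
For fixed $(X,Y)$ this is convex in $u$, by (\ref{form}) and (ii).
Only the two ends of the range need to be examined.
At $u=1$ we have $\widetilde M\leq-(N+3)X^2-(N-1)Y^2+2(X-Y)^2$, which is negative definite for $N\geq4$.
For the other end take $\theta_0=0.91$ if $N=4,5$, and $r=1/5$ if $N=6,7,8$.
The rounded entries of $\widetilde M$ are
$$
\begin{array}{c|rrrrr}
N&4&5&6&7&8\\ \hline
\widetilde M_{XX}&-0.09&-0.18&-1.23&-1.35&-1.46\\
\widetilde M_{YY}&-1.23&-2.08&-3.00&-3.79&-4.59\\
\widetilde M_{XY}&-0.23&0.07&0.01&0.19&0.38
\end{array}
$$
and all five forms are negative definite.

For $N=3$ we compute the determinant directly.
Here
$$
a_1=\frac{(1+v)^2}v-4u-\frac{24+52v+20v^2}{(3+v)^2},\qquad b_1=-\frac{4v(9-v)}{(3+v)^2},
$$
$$
c_1=\frac{12u(1-v)}{(3+v)^2},\qquad D=1+v+\frac{3+6v-v^2}{u(3+v)},
$$
and
$$
\det M_{1,+}=-\tfrac23D(a_1b_1-c_1^2)-4(va_1+2uc_1+b_1)=-\frac{4(1-u)f(u)}{3u(3+v)^4},
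$$
where
\begin{align*}
f(u)={}&-162-81u-405u^2-135u^3+279u^4+810u^5+1746u^6\\
&+1302u^7+528u^8+135u^9+67u^{10}+17u^{11}-5u^{12}.
\end{align*}
The function $f(u)/u^4$ increases on $]0,1]$ and $f(\cos0.83)\approx4.8$, so the determinant is negative for $\theta_0\in\,]0,0.83]$.
As $\theta_0\to0$, the restriction of $M_{1,+}$ to $Z=0$ tends to $-6X^2-2Y^2$.
Hence $M_{1,+}$ is negative definite for small $\theta_0$, and it remains so on the whole range.
\ep

The values in \cite{LP02} agree with these up to rounding.
It prints $0.45$ for $(\lambda,N)=(0,6)$ and $0.92$ for $(1,4)$, and both are slightly beyond the range where the Hessian is definite.
In the second case, $a_1+2N/D\approx0.03$ at $\theta_0=0.92$.

\medskip
\rmks
Two statements of \cite{LP02} on linear stability with polar vortices cannot be recovered.

\noindent$\bullet$ Theorem 4.7 there gives $D_{Nd}(R,R',2p)$ an interval of linear stability for each $N\geq4$.
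\emph{For large $N$ this interval is empty.}
Indeed, let $\lambda=\pm1$ and $x=Nt_0$.
By (\ref{zero}), stability requires $\kappa\geq0$.
Then $4\tanh(x/4)\tanh x\leq NuT\leq3$, so $x$ is bounded.
It follows that $\kappa=1-2x\tanh x+O(1/N)$, which forces $x<0.8$ for large $N$.
Thus $1/\cosh^2x>0.55$ and $A_m<-N^2/40$.
But $\kappa=O(1)$, and $P_m$ is zero or, by (\ref{Pm}), $O(N)$.
So $a<0<b$ for $q=m$.

\noindent$\bullet$ Theorem 4.9 there asserts that $D_{2h}(2R,2p)$ is always linearly unstable.
\emph{It is linearly stable for $\lambda=1$ and $u=1/4$.}
The form $M_{0,-}$ is negative definite as before.
For $q=1$ the term $w_n^2$ of (\ref{taylor}) must be kept.
Take the real displacements $(X,Y)\cos\phi$ and $\sigma(-X,Y)\cos\phi$ on the two rings, and $w_n=\sigma w_s=\frac12(Z_1+iZ_2)\sin\theta_0$.
For $\sigma=-1$ the slice is $Z_1=X/2$, $Z_2=-2Y$, and on it $\frac14d^2H_\xi=-\frac{27}8X^2-18Y^2$, which is definite.
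For $\sigma=+1$, $\omega$ is proportional to $dX\wedge dY-\frac12dZ_1\wedge dZ_2$, and
$$
\tfrac14d^2H_\xi=\tfrac{223}{16}X^2-4XZ_1-\tfrac{97}{32}Z_1^2-\tfrac1{16}Y^2-YZ_2-\tfrac{65}{32}Z_2^2 .
$$
Up to a positive factor, the squared frequencies are the eigenvalues of
$$
\begin{pmatrix}223/16&-2\\4&97/16\end{pmatrix}
\begin{pmatrix}-1/16&-1/2\\1&65/16\end{pmatrix}.
$$
This product has trace $19.75\ldots$ and determinant $22.76\ldots$, so both eigenvalues are real and positive.

\subsection{Bifurcations}

The formula $\nu=c\pm\sqrt{ab}$ also shows how stability is lost.
At $\theta_2$ with $N$ odd, and at the upper end of the interval for $D_{3d}(R,R')$, the product $ab$ changes sign while $c\neq0$.
Two pairs of eigenvalues then meet away from zero and leave the imaginary axis.
At $\theta_2$ with $N$ even we have $c=0$, and one pair passes through zero.
The kernel of the Hessian is then spanned by $\alpha'_{N/2,\theta}$, which the rotation by $2\pi/N$ reverses.
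These are the spectral transitions behind the Hamiltonian-Hopf and pitchfork bifurcations reported in \cite{LP02} for these cases.

\subsection{Conclusion}

Without polar vortices, the sphere enters the Hessian only through the number $\kappa$, and the rest of (\ref{form}) belongs to the planar street.
For staggered rings with $N\geq4$, the modes $q=0$ and $q=m$ are never stable together.
For aligned rings, $a_m$ is monotone in the co-latitude, so instability at all latitudes can be read from its limit at the pole.
That limit is $\lfloor(N-4)^2/4\rfloor-2-4\lambda$, which explains the thresholds $7$ and $9$.

\end{document}
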